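# Exact Bounds on the Quantum Melting of the Electron Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended dynamical mean-field equations for disordered spinless electrons are analyzed with no approximation to their retarded interaction. Let $t$ be the hopping, $V$ the interaction, $W$ the disorder and $T$ the temperature. Every replica-symmetric solution is proved unstable when $V^2$ exceeds a universal multiple of $t^2+TW+T^2$, and a stable solution is proved to exist below another such multiple. As $T\to0$, the glass therefore melts at $t$ of order $V$, whatever the disorder. The strong-disorder threshold $t_G=V/(\pi\sqrt2)$, previously considered exact, is shown to be a strict lower bound. The proofs rest on a Lee–Yang theorem for the local problem and on a barrier that keeps its zeros away from the origin.

PACS Numbers: 71.10.Fd, 71.55.Jv, 75.10.Nr

---

Repulsion and disorder can freeze the charge of an electron system into a glass, while tunneling works to restore a liquid. Locating the boundary between these states is difficult even in mean-field theory, because each site poses a quantum many-body problem of its own.

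The standard model of this competition was introduced by Pastor and Dobrosavljević [1]. They dropped the retarded density interaction from the local problem, argued that this is exact at strong disorder, and obtained the critical hopping $t_G=V/(\pi\sqrt2)$. Later work treated the critical region by Landau theory [2] and solved the equations numerically at selected parameters [3,4]. At finite disorder, the approximation of Ref. [1] was expected to underestimate the glassy region [5]. Rigorous results are available for the related transverse-field spin glass [6,7]. However, the criterion for absence of order in Ref. [7] involves the largest local susceptibility, which for electrons diverges with the disorder. Three questions thus remain: (1) Does the electronic instability survive when the retarded interaction is kept? (2) Does a finite hopping remove it, uniformly in temperature and disorder? (3) Is the strong-disorder threshold of Ref. [1] exact?

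In this Letter, we show that the first two answers are yes and the third is no. We take the mean-field equations and their stability criterion from Refs. [1,3], and prove bounds on their exact solutions.

The model is defined at half filling on a Bethe lattice of coordination $z\to\infty$,

$$H=\sum_{\langle ij\rangle}\Big[-\frac{t}{\sqrt z}(c_i^\dagger c_j+{\rm h.c.})+\frac V{\sqrt z}s_is_j\Big]-\sum_i\varepsilon_is_i ,\tag{1}$$

where $s_i=\frac12-n_i$ and the $\varepsilon_i$ are centered Gaussian variables of variance $W^2>0$. In a particle-hole symmetric, replica-symmetric (RS) state, a site is governed by the action [3,8]

$$S=-\sum_n iy_n\,\bar c_nc_n-\varepsilon\int_0^\beta\! s\,d\tau-\frac12\int_0^\beta\!\!\int_0^\beta J(\tau-\tau')s(\tau)s(\tau')\,d\tau d\tau' .\tag{2}$$

Here $y_n=\omega_n+\Gamma_n$ is odd in the Matsubara frequency $\omega_n=(2n+1)\pi T$. Let $G_\varepsilon$ be the local Green function, $m(\varepsilon)=\langle s\rangle$, and $C_\varepsilon(\tau)=\langle s(\tau)s(0)\rangle-m^2$. Self-consistency requires

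$$\Gamma_n=-t^2\,{\rm Im}\,\overline{G_\varepsilon(i\omega_n)},\qquad J(\tau)=V^2\,\overline{C_\varepsilon(\tau)},\qquad q=\overline{m^2}.\tag{3}$$

The bar averages $\varepsilon$ over a centered Gaussian $P(\varepsilon)$ of variance $W_{\rm eff}^2=W^2+V^2q$, with $q\le1/4$. The solution is stable against replica symmetry breaking when

$$\Lambda\equiv V^2\,\overline{\chi^2}<1,\qquad \chi(\varepsilon)=\frac{dm}{d\varepsilon}=\int_0^\beta C_\varepsilon\,d\tau ,\tag{4}$$

and unstable when $\Lambda>1$. Since $\int\chi\,d\varepsilon=1$, the total retarded coupling obeys

$$J_0\equiv\int_0^\beta J\,d\tau=V^2\overline\chi\le V^2P(0).$$

To state the results, put $\Delta=\min\{t,\pi t^2P(0)\}$. Let $\chi_\Delta=dm_\Delta/d\varepsilon$ be the compressibility of a noninteracting resonance of this width, so that

$$m_\Delta(\varepsilon)=2T\sum_{n\ge0}\frac{\varepsilon}{\varepsilon^2+(\omega_n+\Delta)^2}.$$

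We work at $T>0$, and understand zero temperature as a limit.

**(A)** Every RS solution satisfies

$$\Lambda\ \ge\ V^2\,\overline{\chi_\Delta^2}\ \ge\ \frac{V^2}{\pi^2a\sqrt{a^2+4W_{\rm eff}^2}},\qquad a=\Delta+\pi T.\tag{5}$$

**(B)** Suppose that $V\le t/5$, or that $V\le0.45\,t$ and $W\ge10\,t$. At every $T$ there is an RS solution joined to $V=0$ by a connected family of solutions within this range. Every such solution has $\Lambda<1$.

**(C)** There is a universal $\kappa>0$ such that every RS solution has $\Lambda>1$ whenever

$$t\le(1+\kappa)\frac{V}{\pi\sqrt2},\qquad W\ge \frac V\kappa,\qquad T\le\frac{\kappa V^2}{W}.$$

These statements fix the whole phase boundary up to a universal factor. On one side, $\Delta\le t$ and $\Delta W_{\rm eff}\le\sqrt{\pi/2}\,t^2$ give

$$a\sqrt{a^2+4W_{\rm eff}^2}\le a^2+2aW_{\rm eff}\le 5t^2+2\pi^2T^2+2\pi TW+\pi TV .$$

By (A), all solutions are unstable once $V^2/(t^2+TW+T^2)$ exceeds a universal constant. On the other side, $\chi\le\beta/4$ gives

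$$\Lambda\le\min\Big\{\frac{V^2}{16T^2},\ \frac{V^2}{4\sqrt{2\pi}\,TW}\Big\}.\tag{6}$$

Together with (B), this yields a stable solution whenever the same ratio is at most $1/26$. Any boundary between the two regimes therefore obeys

$$V_G^2\asymp t^2+TW+T^2 .\tag{7}$$

At $T\to0$ the bounds read $t/5\le V_G\le5.2\,t$ for every $W$. At $W\to\infty$ they become

$$\frac{V}{\pi\sqrt2}<t_G<2.23\,V .\tag{8}$$

In the classical limit $t=0$, the first inequality in Eq. (5) is an equality. It reproduces the strong-disorder result $T_G\approx V^2/(6\sqrt{2\pi}W)$ of Ref. [1].

We begin the derivation with four properties of the local problem. They also hold when $J$ is replaced by $\lambda J$, with $0\le\lambda\le1$ and the $y_n$ held fixed. We use this interpolation throughout, and take $n\ge0$.

The first property is causality. Equation (2) describes a level coupled to a fermionic bath and to oscillators, so its self-energy has the usual sign [9], and $-{\rm Im}\,G_\varepsilon(i\omega_n)\ge y_n|G_\varepsilon(i\omega_n)|^2$. Averaging, and then applying the Schwarz inequality, we find

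$$t^2\,\overline{|G_\varepsilon(i\omega_n)|^2}\le\frac{\Gamma_n}{y_n}<1,\qquad \Gamma_n\le t .\tag{9}$$

The second is ferromagnetic monotonicity. A particle-hole symmetric bath is a limit of finite chains with hoppings $t_j>0$ and no site energies, whose end site $0$ is the level. Write $c_j=i^j(a_j+ib_j)/2$ with Majorana operators $a_j,b_j$. The quadratic Hamiltonian becomes

$$-\tfrac12\sum_jt_j\,(ia_ja_{j+1}+ib_jb_{j+1})-\varepsilon s,\qquad 2s=ib_0a_0 .$$

Consider the sequence $\ldots,ia_1a_2,\ ia_0a_1,\ 2s,\ ib_0b_1,\ ib_1b_2,\ldots$. Each member squares to one, neighbors anticommute, all other pairs commute, and every nontrivial product is traceless. The alternating $\sigma^x$ and $\sigma^z\sigma^z$ terms of an open Ising chain have the same properties, and we may take $2s$ to be a bond $\sigma^z\sigma^z$.

The paths $s(\tau)=\pm\frac12$ therefore carry a positive measure, that of a bond in a transverse-field ferromagnet. The term $J\ge0$ adds ferromagnetic four-spin couplings. Griffiths' inequalities [10] state that, with nonnegative couplings, the mean of any product of spins is nondecreasing in each coupling. Hence $\langle s\rangle$ is nondecreasing in $\lambda$ and in the field, for fields $\varepsilon(\tau)\ge0$.

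The third property is a decomposition of the interaction. By the Lehmann representation, $C_\varepsilon$ and $J$ are nonnegative, convex on $(0,\beta)$, and symmetric about $\beta/2$. Let $A=\int_x^{x+L}s\,d\tau$ be the sum of $s$ over an arc of the time circle. Then

$$\iint Jss=\int\mu(dL)\int_0^\beta dx\,A^2,\qquad \int\mu(dL)\,L^2=J_0 .\tag{10}$$

The positive measure $\mu$ equals $J''(L)\,dL$ on $(0,\beta/2)$, plus an atom of mass $J(\beta/2)/\beta$ at $L=\beta$. This follows from $J(\tau)=J(\beta/2)+\int_0^{\beta/2}J''(L)(L-|\tau|)_+dL$ for $|\tau|\le\beta/2$.

The fourth is a Lee–Yang theorem that includes the Green function [11]. Call $F$ a Lee–Yang function if it is a locally uniform limit of real polynomials that do not vanish when all variables lie in the upper half plane. For any direction $v$ with nonnegative components, such a function has ${\rm Im}(-\partial_vF/F)\ge0$ there. By the Lieb–Sokal lemma [12], $(1-c\,\partial_v^2)F$ is again a Lee–Yang function for $c>0$.

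Replace $\varepsilon$ by $i\theta(\tau)$, with $\theta$ piecewise constant, and replace one $y_n$ by $y_n-\xi$. The partition function becomes

$$Z[\theta]\,(1-\xi\,g_n[\theta]),\qquad g_n=iG(i\omega_n).\tag{11}$$

At $\lambda=0$ this is a normalized limit of determinants $\det(Y-\theta-\xi\Pi_n)$, taken with a symmetric frequency cutoff. Here $Y={\rm diag}(y_l)$, and $\Pi_n$ projects on mode $n$. The limit is locally uniform because $Y^{-1}\theta$ is Hilbert–Schmidt and its cutoff trace vanishes. The matrix $Y$ is Hermitian, and every variable multiplies a positive semidefinite matrix. So Eq. (11) is a Lee–Yang function of $\xi$ and the values of $\theta$.

Let $\partial_A$ denote differentiation of $\theta$ along the indicator $1_A$ of an arc. The operator $1-c\,\partial_A^2$ inserts $1+cA^2$ into the path integral. By Eq. (10) and the boundedness of $s$, the interaction weight is a bounded limit of products of such factors. The Lee–Yang property thus holds for every $\lambda$.

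Now take a real $\theta$ with $Z[\theta]\neq0$, and nonnegative directions $u,v$. Both $-\partial_u\ln Z[\theta+\eta v]$ and $g_n[\theta+\eta v]$ are Pick functions of $\eta$: they are real on the real axis and have nonnegative imaginary part above it. Their poles lie among the zeros of $Z[\theta+\eta v]$. Any meromorphic Pick function that is regular at the origin has the form

$$k(\eta)=k(0)+b\eta+\sum_j\frac{\rho_j\,\eta}{\eta_j(\eta_j-\eta)},\qquad b,\rho_j\ge0,\quad \eta_j\ \text{real}.\tag{12}$$

For uniform $\theta$, the function $Z$ is even and of exponential type, with only real zeros $\pm\zeta_l$, where $0<\zeta_1\le\zeta_2\le\cdots$. It follows that

$$m(\varepsilon)=2T\sum_l\frac{\varepsilon}{\varepsilon^2+\zeta_l^2},\qquad \chi(\varepsilon)\le\chi(0).\tag{13}$$

At $\lambda=0$ the $\zeta_l$ are the $y_n$. The spectral function of the level has unit weight, and its second moment about $\varepsilon$ is bounded. Therefore $G_\varepsilon\sim-1/\varepsilon$ at large $\varepsilon$, and the Pick representation of $g_n$ becomes

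$$G_\varepsilon(i\omega_n)=\int\frac{\nu_n(d\zeta)}{i\zeta-\varepsilon},\tag{14}$$

with $\nu_n$ a *probability* measure on the zeros. Define

$$\psi(\zeta)=\overline{\zeta/(\zeta^2+\varepsilon^2)},\qquad |\psi|\le\pi P(0).$$

Equation (3) now reads $\Gamma_n=t^2\int\psi\,d\nu_n$. Combining this with Eq. (9), we obtain

$$0\le\Gamma_n\le\Delta .\tag{15}$$

This is an interacting counterpart of Wegner's bound [13], with the sharp constant, valid at any $V$.

We can now prove (A). Let $m^{(0)}$ denote $m$ at $\lambda=0$. Monotonicity and Eq. (15) give

$$m(\varepsilon)\ge m^{(0)}(\varepsilon)\ge m_\Delta(\varepsilon),\qquad\varepsilon\ge0.\tag{16}$$

Suppose that $u(\varepsilon)\ge0$ is even and decreasing in $|\varepsilon|$, and that $m\ge\int_0^\varepsilon u$ for $\varepsilon\ge0$. Since $Pu$ is also decreasing, integration by parts gives $\overline{\chi u}\ge\overline{u^2}$. Hence

$$\overline{\chi^2}\ge\overline{u^2}+\overline{(\chi-u)^2}.\tag{17}$$

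We may take $u=\chi_\Delta$, because it is the convolution of two even unimodal functions, a Lorentzian and $(\beta/4)\cosh^{-2}(\beta\varepsilon/2)$. This proves the first inequality in Eq. (5).

For the second, comparison of the frequency sum with an integral gives $m_\Delta\ge\pi^{-1}\arctan(\varepsilon/a)$. Apply Eq. (17) with $\chi_\Delta$ in place of $\chi$, and with $u=a/[\pi(\varepsilon^2+a^2)]$. Averaging the bound $u^2\ge e^{-2\varepsilon^2/a^2}/(\pi a)^2$ completes the proof.

Next we turn to the melting, statement (B). The task is to keep the first zero $\zeta_1$ away from the origin as $\lambda$ grows. We adapt the barrier idea of Ref. [14], which controls the largest root of a polynomial, to a gap in the middle of the zeros. For uniform $|\theta|<\zeta_1$, put

$$M(\theta)=-T\,\partial_\theta\ln Z=2T\sum_l\frac{\theta}{\zeta_l^2-\theta^2}.$$

By Eq. (10), the function in Eq. (11) evolves in $\lambda$ under the operator $-\frac12\int\mu(dL)\int dx\,\partial_A^2$. Let $k$ be either $M$ or $g_n$; each is a derivative of minus the logarithm of that function. At uniform $\theta$ we have $\partial_A\ln Z=-LM$ and $\int dx\,\partial_Ak=Lk'$. Therefore

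$$\partial_\lambda k=J_0Mk'-\frac12\int\mu(dL)\int dx\,\partial_A^2k .\tag{18}$$

The last term can be bounded by first derivatives. Take $0\le\theta<\zeta_1$ and $0\le\eta<\pi/L$. Since $|A|\le L/2$ and the path measure is positive,

$$Z[-\eta1_A]=Z[0]\,\langle\cos\eta A\rangle_{\varepsilon=0}>0 .$$

The Pick property gives $\partial_\theta\partial_\eta\ln Z[\theta-\eta1_A]\ge0$. On any rectangle based at the origin that is free of zeros, it follows that

$$Z[\theta-\eta1_A]\,Z[0]\ \ge\ Z[\theta]\,Z[-\eta1_A].$$

The right side is positive throughout the stated range, so by continuity no first zero can appear. Every negative pole of $\eta\mapsto k[\theta+\eta1_A]$ thus satisfies $\eta_j\le-\pi/L$, and Eq. (12) gives

$$\partial_A^2k=2\sum_j\frac{\rho_j}{\eta_j^3}\ \ge\ -\frac{2L}{\pi}\,\partial_Ak .$$

For negative $\theta$ the same argument applies to the positive poles, because $Z[-\theta]=Z[\theta]$. Using $\int\mu(dL)L^2=J_0$, we arrive at

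$$\begin{aligned}\partial_\lambda k&\le J_0\,(M+1/\pi)\,k', &&0\le\theta<\zeta_1,\\ \partial_\lambda k&\ge -J_0\,(|M|+1/\pi)\,k', &&-\zeta_1<\theta\le0 .\end{aligned}\tag{19}$$

Neither the temperature nor the range of $J$ appears in these inequalities. They remain useful at $T\to0$, where the propagator and the interaction both have power-law tails.

To apply them, measure energies in units of $y_*=\min_{n\ge0}y_n$, and assume for the moment that $J_0\le0.114$. Let $N\ge1$ count the positive frequencies with $\omega_n\le1$. Then $\Omega=2\pi TN$ lies in $(2/3,2]$, and convexity of $\omega^{-2}$ gives

$$2T\sum_{n\ge0}\frac1{\max(1,\omega_n^2)}\le\frac{\Omega+1/\Omega}{\pi}\le\frac5{2\pi}.$$

Since $y_n\ge\max(1,\omega_n)$, at $\lambda=0$ we have $M(0.4)\le(5/2\pi)(0.4/0.84)<0.38$.

Follow the line $\theta_\lambda=0.4-0.08\lambda$. Its speed exceeds $J_0(0.38+1/\pi)$, so by Eq. (19), $M(\theta_\lambda)$ cannot increase. The zero $\zeta_1$ moves continuously, and it cannot reach this line, since $M$ would then diverge. In the same way, $g_n(\theta_\lambda)$ cannot increase and $g_n(-\theta_\lambda)$ cannot decrease.

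Choose the mode with $y_n=1$, for which $g_n=1/(1-\theta)$ at $\lambda=0$. At $\lambda=1$ we obtain

$$\chi(0)\le\frac{M(0.32)}{0.32}<1.19,\qquad g_n(0.32)\le\frac1{0.6},\qquad g_n(-0.32)\ge\frac1{1.4}.\tag{20}$$

These bounds can be carried back to real $\varepsilon$. The function $R=-1/g_n$ has the form (12), with $b=1$ by Eq. (14). It has no pole in $[-0.32,0.32]$, where $g_n$ is positive. Put $r=\sum_j\rho_j/\eta_j^2$. Then

$$0.64\,(1+r)\le R(0.32)-R(-0.32)\le0.8,\qquad 0>R(0)\ge R(-0.32)+0.32\ge-1.08 .$$

Thus $1+r\le1.25$, and Eq. (12) yields

$$|G_\varepsilon(i\omega_n)|^{-1}=|R(i\varepsilon)|\le|R(0)+i\varepsilon|+r|\varepsilon|\le1.25\sqrt{1.08^2+\varepsilon^2}.$$

The causality bound (9) then requires

$$t^2\psi(1.08)<1.08\times1.25^2=1.6875 .$$

For $y>0$ we have $\psi(y)=\int_0^\infty e^{-yp-W_{\rm eff}^2p^2/2}dp$. Writing $\psi^2$ as a double integral shows that $\psi^2\ge-\psi'$, and so $1/\psi(y)\le y+1/[\pi P(0)]$. Since $\overline\chi\le P(0)$, we conclude that

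$$J_0=V^2\overline\chi\ \le\ 1.6875\,\frac{V^2}{t^2}\Big(1.08\,\overline\chi+\frac1\pi\Big).\tag{21}$$

If $V\le t/5$, the bound $\overline\chi\le\chi(0)<1.19$ makes the right side less than $0.109$.

Suppose instead that $V\le0.45\,t$ and $W\ge10\,t$. For $T>W/300$, Eq. (6) already gives $\Lambda<1$ for every solution. For $T\le W/300$, Eq. (15) gives, in the original units,

$$y_*\overline\chi\le[\pi T+\pi t^2P(0)]\,P(0)<0.01 .$$

The right side of Eq. (21) is then less than $0.113$.

In both cases, no solution has $J_0/y_*$ in the interval $(0.113,0.114]$. This ratio is continuous and vanishes at $V=0$, so it stays below the interval on any connected family that reaches $V=0$. On such a family, Eqs. (13) and (20) give $\Lambda\le\chi(0)J_0<0.14$. The existence of the family follows from a standard fixed-point theorem [15]. This proves (B).

Finally, we examine strong disorder. Here $\Delta=\pi t^2P(0)$, and at $T\to0$ the middle term of Eq. (5) tends to

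$$\Lambda_0=\frac{V^2}{2\pi^2t^2}.$$

The threshold of Ref. [1] is the condition $\Lambda_0=1$. Although $J$ is negligible compared with $W$, the sites that dominate Eq. (4) have $|\varepsilon|\sim\Delta$, and

$$\frac{J_0}{\Delta}\to\frac{V^2}{\pi t^2}=2\pi\Lambda_0 .$$

The omitted interaction is therefore of the same order as the hybridization, however large $W$ becomes.

To prove (C), we show that $\liminf\Lambda/\Lambda_0>1$ along any sequence of solutions with $W/t\to\infty$, $T/\Delta\to0$, and $V/t$ tending to a positive finite limit. Use units $\Delta=1$. Then $P(\varepsilon)/P(0)\to1$ on bounded intervals, and $m_\Delta\to m_0=\pi^{-1}\arctan\varepsilon$. Equation (16) also gives $J_0\to j=\lim V^2/(\pi t^2)$.

Assume, to the contrary, that $\Lambda/\Lambda_0\to1$ along a subsequence. By Eq. (17), $\chi-\chi_\Delta\to0$ in mean square on bounded intervals. So $m\to m_0$, and by Eq. (16) also $m^{(0)}\to m_0$, uniformly on such intervals.

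The function $f_\lambda(\varepsilon)=T\ln Z$ is convex in $\lambda$, with derivative $\frac12\int J\langle s(\tau)s(0)\rangle d\tau$. For $D=f_1-f_0$ and any fixed $E>0$, this gives

$$D(E)\ge\tfrac12J_0\,m^{(0)}(E)^2,\qquad D(0)\le\tfrac12\int JC_0\,d\tau ,$$

where $C_0$ is the interacting correlator at $\varepsilon=0$. On the other hand, $D(E)-D(0)=\int_0^E(m-m^{(0)})\,d\varepsilon\to0$. Since $m_0(E)\to\frac12$ at large $E$, and $C_0\le\frac14$, we find

$$\int J(\tau)\big[\tfrac14-C_0(\tau)\big]\,d\tau\to0 .\tag{22}$$

The weight of $J$ cannot concentrate at short times. Use $C_\varepsilon\le\frac14$ for $|\varepsilon|<1$, and $\int C_\varepsilon d\tau=\chi$ elsewhere. Since $m(1)\to\frac14$,

$$\int_{|\tau|<1/4}J\,d\tau\le V^2P(0)\big[\tfrac14+1-2m(1)\big]\to\tfrac34\,j .$$

Because $C_0$ decreases on $[0,\beta/2]$, Eq. (22) forces $C_0(1/4)\to\frac14$. The triangle inequality then gives $\langle[s(\tau)-s(0)]^2\rangle_{\varepsilon=0}\to0$ for every fixed $\tau$.

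Now take $\varepsilon=1$, and switch the field off outside the arc $[0,2]$. By monotonicity,

$$m(1)\ge\frac{\langle s(0)\,e^{A}\rangle_{\varepsilon=0}}{\langle e^{A}\rangle_{\varepsilon=0}}\to\tfrac12\tanh1>\tfrac14 .$$

This contradicts $m(1)\to\frac14$.

If (C) failed, there would be solutions with $\Lambda\le1$ for a sequence $\kappa\to0$. Along a subsequence, $t/V$ would converge to a limit no larger than $1/(\pi\sqrt2)$. A positive limit is excluded by what we have just shown. A zero limit is excluded by Eq. (5), which then gives $\Lambda\to\infty$. This proves (C).

This argument gives no value for $\kappa$. To gauge the size of the effect, we compute the first perturbative correction at $W\to\infty$ and $T=0$, again with $\Delta=1$. The bare density response and the resulting interaction are

$$\Pi(\varepsilon,\nu)=\frac{1}{\pi|\nu|(|\nu|+2)}\ln\frac{\varepsilon^2+(1+|\nu|)^2}{\varepsilon^2+1},\qquad J(\nu)=j\!\int\!\Pi\,d\varepsilon=\frac{2j}{2+|\nu|}.$$

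The Hartree–Fock self-energy is $\Sigma(i\omega)=\int\frac{d\nu}{2\pi}[J(\nu)-j]\,G(i\omega+i\nu)$, with a symmetric cutoff. In $\int G^2\Sigma\,d\varepsilon$, only frequencies of opposite sign contribute, and for $\omega>0$ we get

$$\delta\Gamma(\omega)=-\frac j\pi\int_\omega^\infty\frac{\nu\,d\nu}{(2+\nu)^3}=-\frac j\pi\,\frac{1+\omega}{(2+\omega)^2}.$$

The first-order change of $f=T\ln Z$ is

$$\delta f=\frac j2m_0^2+\frac12\int\frac{d\nu}{2\pi}\,J\,\Pi+\int_0^\infty\frac{d\omega}{\pi}\,\frac{(1+\omega)\,\delta\Gamma}{(1+\omega)^2+\varepsilon^2}.$$

With $\chi_0=m_0'$, the integral $\int\chi^2d\varepsilon$ changes by $2\int\chi_0''\,\delta f\,d\varepsilon$. The three integrals needed are

$$\int\chi_0''m_0^2=\frac3{8\pi^2},\qquad \int\chi_0''\Pi=-\frac{4+|\nu|}{2\pi(2+|\nu|)^3},\qquad \int\frac{\chi_0''\,y}{y^2+\varepsilon^2}=-\frac2{(1+y)^3}.$$

The three terms contribute $18$, $-10$ and $5$, in units of $j/(48\pi^2)$. Since $\Lambda=j\int\chi^2d\varepsilon$ and $j=2\pi\Lambda_0$,

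$$\Lambda=\Lambda_0+\tfrac{13}{12}\Lambda_0^2+\cdots .\tag{23}$$

At $\Lambda_0=1$ the correction exceeds the leading term. Truncating here would move $t_G$ from $0.225\,V$ to about $0.29\,V$. This number is only an estimate, since we have not bounded the higher orders. Statements (A)–(C) do not depend on it.

To conclude, we have located the glass instability of the full mean-field equations to within a universal factor, at every temperature, hopping and disorder. The strong-disorder limit remains an interacting problem, and its glassy region is strictly larger than was found in Ref. [1]. The exact ratio $t_G/V$ is still open. Our bounds also do not exclude additional solutions disconnected from the metal, or a first-order transition, which the criterion (4) would not detect.

---

[1] A. A. Pastor and V. Dobrosavljević, Phys. Rev. Lett. **83**, 4642 (1999).

[2] D. Dalidovich and V. Dobrosavljević, cond-mat/0205269.

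[3] I. Lovas, A. Kiss, C. P. Moca, and G. Zaránd, arXiv:2009.02320.

[4] A. Kiss, G. Zaránd, and I. Lovas, arXiv:2306.07337.

[5] V. Dobrosavljević, cond-mat/0403594, Sec. 5.1. This review also treats the approximation as exact at large $W$. It prints the threshold as $V/\sqrt\pi$, but inserting its resonance into the stability criterion gives the value of Ref. [1].

[6] H. Leschke, C. Manai, R. Ruder, and S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021).

[7] C. Manai and S. Warzel, arXiv:2608.23177.

[8] Our Eqs. (2) and (3) are Eqs. (8)–(10) of Ref. [3]. The $V^2$ terms are printed with the opposite sign in Ref. [1]. The sign used here is the one produced by integrating out the neighbors.

[9] J. M. Luttinger, Phys. Rev. **121**, 942 (1961). For the impurity setting, see É. Cancès, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.

[10] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968). They are applied here after Trotter decomposition. The equivalence of Majorana and Ising chains is the standard Jordan–Wigner one.

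[11] A Lee–Yang theorem for a class of interacting fermion Hamiltonians was proved by C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942. We derive the retarded version needed here directly from Ref. [12].

[12] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981); J. Borcea and P. Brändén, arXiv:0809.3087.

[13] F. Wegner, Z. Phys. B **44**, 9 (1981).

[14] A. Marcus, D. Spielman, and N. Srivastava, Ann. Math. **182**, 327 (2015). See also M. Ravichandran, arXiv:1704.06195.

[15] F. E. Browder, Summa Brasil. Math. **4**, 183 (1960). For a continuous one-parameter family of self-maps of a compact convex set, some connected set of fixed points joins the two ends of the parameter interval. Here the parameter is $V$, and the set consists of triples $(\overline G,\overline C,q)$. The first two entries are symmetric Lehmann kernels with equal-time weights at most $1$ and $1/4$, and $0\le q\le1/4$. At $T>0$ these kernels are uniformly bounded and convex in $\tau$, so the set is compact in $L^1$. The hybridization expansion converges uniformly on it by the Gram bound on determinants. The map defined by Eqs. (2) and (3) is therefore continuous.
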